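\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{times}

\def\A{\mathbf{A}}
\def\F{\mathbf{F}}
\def\C{\mathbf{C}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cV{\mathsf{T}}
\def\g{\mathfrak{g}}
\def\fE{\mathfrak{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

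\begin{document}

\title{Toroidal automorphic forms for all function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automorphic form on $\GL_2$ is toroidal, in the sense of Zagier, when its periods along all non-split tori vanish identically. We determine these forms for every global function field, in every characteristic and at every level. They come from zeros of Hecke $L$-functions, from cusp forms with vanishing central $L$-value, and from a third family, consisting of non-tempered ramified Eisenstein series. For genus $g$ and class number $h$, the unramified space has dimension $h(g-1)+1$ plus the number of unramified cuspidal representations with vanishing central value. It is cut out by the quadratic extensions of genus at most $4g+O(\log(g+2))$. In characteristic two, a single inseparable extension cuts it out up to quadratic characters.
\end{abstract}

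\maketitle

\section{Introduction}

Throughout, $F$ is the function field of an arbitrary smooth projective geometrically connected curve $X$ over $\F_q$, of genus $g_F$ and class number $h$. We write $\A$ for its adeles, and $F_v,\cO_v,\varpi_v,q_v$ for the completion, its integers, a uniformizer and the size of the residue field at a place $v$. In $G=\GL_2$ we have the center $Z$, the upper triangular group $B$ and its unipotent radical $N$. Put $G_v=G(F_v)$, $K_v=G(\cO_v)$ and $K=\prod K_v$. An effective divisor $D=\sum d_v v$ defines a principal congruence subgroup $K(D)=\prod K_v(d_v)$. A function on $[G]=G_FZ_\A\backslash G_\A$ is \emph{smooth} if it is right invariant under some $K(D)$. It is an \emph{automorphic form} if, in addition, its right translates span an admissible representation. The space of automorphic forms of all levels is $\cA$, and the unramified ones make up $\cA^K$.

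If $H\subset G$ is the centralizer of a non-scalar matrix over $F$, we put
$$f_H(g)=\int_{H_FZ_\A\backslash H_\A}f(tg)\,dt.$$
For $H=ZN$ this is the constant term $f_N$. A quadratic field extension $E/F$ gives such a group $T$, unique up to conjugacy, with $T_F=E^\times$ and with compact domain of integration. The spaces of \emph{$E$-toroidal} and of \emph{toroidal} forms are
$$\cV_F(E)=\{f\in\cA\mid f_T=0\}\quad\mbox{and}\quad \cV_F=\bigcap_{E/F\ \mathrm{separable}}\cV_F(E).$$
Both are stable under $G_\A$. For even $q$, we will also use the first definition for the inseparable extension $E=F^{1/2}$.

Let $\chi$ be a quasi-character of $F^\times\backslash\A^\times$. Define $\re\chi$ by $|\chi|=|\cdot|^{\re\chi}$, and put $\chi_s=\chi|\cdot|^s$, $\chi^*=\chi^{-1}|\cdot|$ and $\chi_s^*=(\chi_s)^*$. The Hecke $L$-function $L(\chi)$ is normalized so that $L(|\cdot|^s)=\zeta_F(s)$. It has no zeros with $\re\chi\geq1$, and
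$$m(\chi):=\ord_{s=0}L(\chi_s)$$
satisfies $m(\chi)=m(\chi^*)$. Let $I(\chi)=\bigotimes' I(\chi_v)$ be the space of smooth functions $\varphi$ on $G_\A$ with $\varphi\big(\big(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\big)g\big)=\chi(a/d)\varphi(g)$. If $\chi$ is unramified, $\varphi^0$ denotes the vector equal to $1$ on $K$, and similarly locally. Let $\varphi_s\in I(\chi_s)$ agree with $\varphi$ on $K$. The Eisenstein series and its Laurent expansion at $s=0$ are
$$\Eis(\varphi,s)(g)=L(\chi_s^2)\sum_{\gamma\in B_F\backslash G_F}\varphi_s(\gamma g),\qquad \Eis(\varphi,s)=\sum_k\Eis_k(\varphi)\,s^k.$$
We need the following standard facts (\cite{JL}, \cite{MW}), in which $\re\chi\geq1/2$.
\begin{enumerate}
\item[(E1)] $I(\chi_v)$ is irreducible unless $\chi_v=\omega_v|\cdot|_v$ with $\omega_v^2=1$. In that case its only proper non-zero subrepresentation is the \emph{special} representation $\Sp_v$, the kernel of $\varphi\mapsto\int_{K_v}\varphi(\kappa)\omega_v(\det\kappa)\,d\kappa$. The quotient is $\omega_v\circ\det$. For $\omega_v=1$, one calls $\Sp_v$ the \emph{Steinberg} representation.
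\item[(E2)] The constant term of $\Eis(\varphi,s)$ is $L(\chi_s^2)\varphi_s$ plus an element of $I(\chi_s^*)$. Moreover, $\Eis(\varphi,s)$ is also the Eisenstein series of a meromorphic family of vectors in $I(\chi_s^*)$.
\item[(E3)] $\Eis(\varphi,s)$ is holomorphic at $s=0$ unless $\chi=\omega|\cdot|$ with $\omega^2=1$. In that case the pole is at most simple, with residue $c\int_K\varphi(\kappa)\omega(\det\kappa)\,d\kappa\cdot\omega\circ\det$ for a constant $c\neq0$.
\end{enumerate}

Toroidal forms are tied to zeros of $L$-functions by Hecke's formula, in the adelic form due to Zagier \cite{Zagier}. We will need its local factors, so we recall the proof.

\begin{proposition}\label{Hecke}
Let $\re\chi\geq1/2$, and let $E/F$ be any quadratic extension. The integrals $\ell_v(\varphi_{v,s})=\int_{Z_v\backslash T_v}\varphi_{v,s}(t)\,dt$ converge near $s=0$, and $\ell_v\neq0$ on $I(\chi_v)$. For $\varphi=\otimes\varphi_v$ we have
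$$\Eis(\varphi,s)_T(g)=L_E(\chi_s\circ\Nm)\prod_v c_v(s)\,\ell_v(g_v\varphi_{v,s}),$$
where each $c_v$ is holomorphic and non-zero at $s=0$, and $c_v(s)\ell_v(\varphi^0_{v,s})=1$ for almost all $v$.
\end{proposition}

\begin{proof}
The map $t\mapsto(0,1)t$ identifies $E$ with $F^2$. Hence it identifies $Z_F\backslash T_F$ with $B_F\backslash G_F$, and $Z_v\backslash T_v$ with the complement of at most two points in $B_v\backslash G_v=\mathbf P^1(F_v)$. For large $\re s$, the period therefore unfolds to $L(\chi_s^2)\prod\ell_v(g_v\varphi_{v,s})$. Either $Z_v\backslash T_v$ is compact, or $v$ splits and the integrand at $t=(t_1,t_2)$ is $O(\min(|t_1/t_2|,|t_2/t_1|)^{\re\chi_s})$. The integral is non-zero for a suitable vector supported close to $B_v$. Put $E_v=E\otimes F_v$ and $c_v=L_v(\chi_s^2)/L_{E_v}(\chi_s\circ\Nm)$. For almost all $v$, the integers of $E_v$ correspond to $\cO_v^2$, and the last claim follows by inserting
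$$L_v(\chi_s^2)\,\varphi^0_{v,s}(g)=\chi_s(\det g)\int_{F_v^\times}\one_{\cO_v^2}((0,a)g)\,\chi_s^2(a)\,d^\times a$$
into $\ell_v$.
\end{proof}

If $E$ is separable, with quadratic character $\chi_E$, then $L_E(\chi\circ\Nm)=L(\chi)L(\chi\chi_E)$. If $E=F^{1/2}$, the norm is the field isomorphism $t\mapsto t^2$ onto $F$, so that $L_E(\chi\circ\Nm)=L(\chi)$.

\begin{remark}
Cornelissen and Lorscheid \cite{CL09} computed $\cV_F^K$ for rational function fields and for the three elliptic fields with $h=1$. Lorscheid \cite{Lor12} extended this to all elliptic fields, leaving open the case where $q$ is even and $h=q+1$. For general $F$, he proved in \cite{Lor13} that $\cV_F$ is admissible and, by means of double Dirichlet series, that the Eisenstein part of $\cV_F^K$ has dimension $h(g_F-1)+1$ if $q$ is odd. For even $q$ he obtained this number as a lower bound. Over number fields, the toroidal cusp forms were found in \cite{CL12} from Waldspurger's formula \cite{Wal85} and the non-vanishing of quadratic twists. Over function fields, that formula is due to Chuang and Wei \cite{CW} for odd $q$ and to Qiu \cite{Qiu} in general.

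Our main result, Theorem \ref{main}, describes the whole of $\cV_F$ for every $F$. It settles characteristic two and the cuspidal part. It also shows that, for ramified forms, the expected list is incomplete: the next example is not on it. In Section \ref{few} we show that few tori are needed to cut out $\cV_F^K$.
\end{remark}

\begin{example}\label{ex}
The elements of $I(|\cdot|_v)$ are the densities on $\mathbf P^1(F_v)$, and the Steinberg vectors are those of total mass zero. For every $E$, the functional $\ell_v$ is a multiple of the total mass. Let $\varphi\in I(|\cdot|)$ be a non-zero pure tensor which is Steinberg at two places. Then two local factors in Proposition \ref{Hecke} vanish at $s=0$, whereas $\zeta_E(1+s)$ has only a simple pole. So $\Eis(\varphi,0)$ is toroidal. By (E2) it is not zero.
\end{example}

The Hecke operator $\Phi_v$ sums a function on the tree $G_v/Z_vK_v$ over the $q_v+1$ neighbours of a vertex. It acts on $\varphi^0_{v,s}$ by
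$$\lambda_v(s)=q_v\big(\chi_s(\varpi_v)+\chi_s^*(\varpi_v)\big).$$
Let $\cA_\chi$ be the span of all $\Eis_k(\varphi)$ with $\varphi\in I(\chi)$. By (E2), $\cA_\chi=\cA_{\chi^*}$. These spaces and the irreducible cuspidal representations $\pi$ span $\cA$ (\cite{MW}, Appendix II). By strong multiplicity one \cite{JS}, they are distinguished from each other by their generalized $\Phi_v$-eigenvalues outside any finite set of places. This gives

\begin{lemma}\label{split}
Every subrepresentation of $\cA$ is the direct sum of the cuspidal $\pi$ that it contains and of its intersections with the distinct spaces $\cA_\chi$, $\re\chi\geq1/2$. \qed
\end{lemma}

\section{A summation formula}

We now show that non-split periods control the period along the split torus, and also the constant term. Let $\g$ be the algebra of $2\times2$ matrices. Choose a place $x$, abbreviate $Q=q_x$ and $\varpi=\varpi_x$, and put
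$$\Psi_x=Q\cdot\one_{\g(\cO_x)}-\one_{\varpi^{-1}\g(\cO_x)}.$$

\begin{proposition}\label{poisson}
Let $Y_0\in\g_F$ be integral at $x$. Let $\Psi=\Psi_x\otimes\Psi^x$, where $\Psi^x$ is any Schwartz--Bruhat function on the adelic matrices away from $x$. Put
$$\theta(g)=\sum_Y\Psi(g^{-1}Yg),$$
where $Y\in\g_F$ runs over the matrices with the same characteristic polynomial as $Y_0$. Then $\theta$ has compact support in $[G]$. There are finitely many separable quadratic extensions $E$, all inert at $x$, such that $\int_{[G]}f\theta=0$ for every smooth $f$ with $f_T=0$ for these $E$.
\end{proposition}

\begin{proof}
Fix a non-trivial character $\psi$ of $F\backslash\A$, and take Fourier transforms on $\g_\A$ for the pairing $\psi(\tr\xi Y)$. Let $\varpi^{-\delta}\cO_x$ be the largest fractional ideal on which $\psi_x$ is trivial. Let $\Omega\subset\g(\cO_x)$ be a set of representatives for the matrices modulo $\varpi$ with irreducible characteristic polynomial. Define
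$$W(Y)=\frac{Q-1}{\#\Omega}\;\one_{\varpi^{-1}\g(\cO_x)}(Y)\sum_{\zeta\in\Omega}\psi_x(\varpi^{-\delta}\tr\zeta Y).$$
The Fourier transform of $W$ is supported in $\varpi^{-\delta}(\Omega+\varpi\g(\cO_x))$. Each matrix in this set generates the unramified quadratic extension of $F_x$.

We claim that $W(Y)=\Psi_x(Y)$ whenever $Y$ has integral characteristic polynomial. This is clear if $Y\in\g(\cO_x)$ or $Y\notin\varpi^{-1}\g(\cO_x)$. Otherwise $\varpi Y$ reduces to a non-zero nilpotent matrix. Since $W$ is invariant under conjugation by $K_x$, we may assume that this matrix is $\big(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\big)$. Then $\tr(\zeta\varpi Y)$ reduces to the lower left entry of $\zeta$. That entry is never zero, and conjugation by diagonal matrices shows that it takes all non-zero values equally often. So $W(Y)=-1$, as claimed.

Consider the $Y\in\g_F$ that have a $G_\A$-conjugate in the support of $W\otimes\Psi^x$. The pairs $(\tr Y,\det Y)$ lie in a compact subset of $\A^2$, so they are finite in number. Choose a place $y\neq x$. Multiply $W\otimes\Psi^x$ by the characteristic function of the set where $(\tr,\det)$ lies in a small compact open neighbourhood of $(\tr Y_0,\det Y_0)$ in $F_y^2$. We get a Schwartz--Bruhat function $\Psi'$ for which only the characteristic polynomial of $Y_0$ survives. By the claim and Poisson summation,
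\begin{equation}\label{sum}
\theta(g)=\sum_{Y\in\g_F}\Psi'(g^{-1}Yg)=\sum_{\xi\in\g_F}\widehat{\Psi'}(g^{-1}\xi g).
\end{equation}
On the right, again only finitely many characteristic polynomials occur. Each defines a separable quadratic extension that is inert at $x$, so it belongs to a single $G_F$-conjugacy class. If $\xi$ lies in such a class and has centralizer $T$, then $g\mapsto\widehat{\Psi'}(g^{-1}\xi g)$ has compact support in $T_\A\backslash G_\A$, because $\xi$ is regular semisimple. The sum over the class therefore has compact support in $[G]$, and its integral against $f$ is $\int_{T_\A\backslash G_\A}f_T(g)\widehat{\Psi'}(g^{-1}\xi g)\,dg$.
\end{proof}

\begin{remark}
Poisson summation on a Lie algebra, with elliptic support at one place, is the device behind the simple trace formula in \cite{Wal97}. Over number fields, Suzuki and Wakatsuki \cite{SW} proved non-vanishing results for toric periods by a related method, using prehomogeneous zeta functions twisted by a cusp form. The point of the function $\Psi_x$ is that it makes the left hand side of (\ref{sum}) computable, in any characteristic.
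\end{remark}

\begin{lemma}\label{local}
Let $Y_0\in\g(F_v)$ be non-scalar, with centralizer $H_v$.
\begin{enumerate}
\item[(a)] For $d\geq1$ there is a compact open neighbourhood $U$ of $Y_0$ such that $g^{-1}Y_0g\in U$ implies $g\in H_vK_v(d)$. If $Y_0$ is integral and non-scalar modulo $\varpi_v$, one can take $U=Y_0+\varpi_v^d\g(\cO_v)$.
\item[(b)] Assume that $Y_0$ is integral, that $F_v[Y_0]$ is split $(\epsilon=1)$ or a ramified field $(\epsilon=0)$, and that $\cO_v[Y_0]$ is its maximal order. Then $g^{-1}Y_0g$ is integral exactly for $g\in H_vK_v$. If $v=x$, then
$$\Psi_x(g^{-1}Y_0g)=\big((Q+\epsilon-\Phi_x)\one_{H_xK_x}\big)(g).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a column vector $w$ such that $w,Y_0w$ is a basis of $F_v^2$, and of $\cO_v^2$ in the second case. If $Y$ is conjugate and close to $Y_0$, then $\kappa=(w\,|\,Y_0w)(w\,|\,Yw)^{-1}$ lies in $K_v(d)$ and satisfies $\kappa^{-1}Y_0\kappa=Y$.

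(b) The lattices stable under $Y_0$ are free of rank one over the maximal order, so they form the $H_v$-orbit of $\cO_v^2$. In the tree they form an apartment if $\epsilon=1$, and an edge if $\epsilon=0$. A lattice $\Lambda$ is stable under $\varpi_vY_0$ exactly when $\varpi_v\Lambda'\subset\Lambda\subset\Lambda'$ for some $Y_0$-stable $\Lambda'$ (take $\Lambda'=\Lambda+Y_0\Lambda$). This means that $\Lambda$ has distance at most one from that subtree. A vertex of the subtree has $1+\epsilon$ neighbours in it, and a vertex at distance one has a single neighbour in it. So the vertices at distance at most one have characteristic function $(\Phi_v-\epsilon)\one_{H_vK_v}$.
\end{proof}

Recall that the cusp forms of a given level have compact support in $[G]$ and form a finite dimensional space (\cite{Harder}, \S1.2). For the diagonal torus $H$ and a cuspidal $\pi$, Hecke theory (\cite{JL}, \S11) provides $f\in\pi$ such that $f_H(1)$ is a non-zero multiple of $L(1/2,\pi)$. If $\pi$ is unramified, the spherical vector has this property.

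\begin{corollary}\label{cusp}
If $\pi\subset\cV_F$ is cuspidal, then $L(1/2,\pi)=0$. If $q$ is even, then also $\pi\subset\cV_F(F^{1/2})$.
\end{corollary}

\begin{proof}
For the first claim take $Y_0=\diag(1,0)$ and $\epsilon=1$. For the second take $Y_0=\big(\begin{smallmatrix}0&1\\b&0\end{smallmatrix}\big)$ with $b\in F$ a non-square, and $\epsilon=0$. Let $H$ be the centralizer of $Y_0$, and let $f\in\pi$. It suffices to prove that $f_H(1)=0$.

Outside a finite set $\Sigma$ of places, $f$ is $K_v$-invariant and Lemma \ref{local}(b) applies. Take $x\notin\Sigma$, with $Q>4$ if $\epsilon=0$. By Drinfeld \cite{Dri}, the $\Phi_x$-eigenvalue $\lambda$ of $f$ satisfies $|\lambda|\leq2\sqrt Q$, so $\lambda\neq Q+\epsilon$. For $v\in\Sigma$, let $\Psi_v=\one_U$ with $U$ as in Lemma \ref{local}(a), where $K_v(d)$ fixes $f$. At the remaining places $v\neq x$, let $\Psi_v=\one_{\g(\cO_v)}$. Since $f$ has compact support, we may unfold:
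$$0=\int_{[G]}f\theta=\int_{H_\A\backslash G_\A}f_H(g)\Psi(g^{-1}Y_0g)\,dg=c\,(Q+\epsilon-\lambda)f_H(1)$$
with $c>0$.
\end{proof}

Next we take $Y_0$ nilpotent. Let $D\neq0$ be an effective divisor prime to $x$. Let $C_D$ be the ray class group, that is, the quotient of $F^\times\backslash\A^\times$ by the units congruent to $1$ modulo $D$. We write $L^D$ for the $L$-function without its Euler factors at $D$.

\begin{proposition}\label{constant}
There is a finitely supported function $\rho$ on $C_D$ with the following properties.
\begin{enumerate}
\item[(a)] For every quasi-character $\chi$ of $C_D$ we have $\chi*\rho=M(\chi)\chi$, where
$$M(\chi)=(1-\chi(\varpi_x))\,L^D(\chi^*).$$
\item[(b)] Let $f$ be a $K(D)$-invariant function on $[G]$ with $f_T=0$ for all separable $E$. Then $u(b)=f_N(\diag(b,1))$ satisfies $u*\rho=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $e=\big(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\big)$, and let $\Psi^x$ be the characteristic function of $\prod_{v\neq x}(e+\varpi_v^{d_v}\g(\cO_v))$. The function $\sigma(t)=\Psi(te)$ on $\A$ has the local factor $Q\one_{\cO_x}-\one_{\varpi^{-1}\cO_x}$ at $x$, the factors $\one_{1+\varpi_v^{d_v}\cO_v}$ at $D$, and $\one_{\cO_v}$ elsewhere. Hence $\sigma(0)=\widehat\sigma(0)=0$. The sum
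$$\rho_0(t)=\sum_{\alpha\in F^\times}\sigma(\alpha t)=|t|^{-1}\sum_{\alpha\in F^\times}\widehat\sigma(\alpha/t)$$
thus vanishes for large and for small $|t|$, so it has finite support on $C_D$. Let $\rho(t)$ be a constant multiple of $|t|\rho_0(t)$. Up to that constant, $\chi*\rho=\chi\cdot\int\rho_0\chi^*$. For $\re\chi^*>1$, this integral is the Tate integral $\int_{\A^\times}\sigma\chi^*$. Its factor at $x$ is $Q(1-\chi(\varpi_x))L_x(\chi^*)$, its factors at $D$ are positive constants, and the others are $L_v(\chi^*)$. For the right choice of constant, (a) follows by analytic continuation.

For (b), represent a given class in $C_D$ by an idele $a$ with $a_x=1$. Apply Proposition \ref{poisson} to $Y_0=e$ and the function $Y\mapsto\Psi(aY)$. The zero matrix does not contribute, because $D\neq0$. Therefore
$$\theta(g)=\sum_{\gamma\in B_F\backslash G_F}\eta(\gamma g),\qquad\eta(g)=\sum_{\alpha\in F^\times}\Psi(a\alpha\,g^{-1}eg).$$
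The function $\eta$ is invariant under $B_FN_\A Z_\A$ on the left and under $K(D)$ on the right. We have $\diag(b,1)^{-1}e\diag(b,1)=b^{-1}e$. Together with Lemma \ref{local}(a), this shows that $\eta$ is supported in $B_\A K(D)$ and that $\eta(\diag(b,1))=\rho_0(a/b)$. In particular, $\eta$ has compact support modulo $B_FZ_\A$, and we may unfold:
$$0=\int_{[G]}f\theta=c\int_{F^\times\backslash\A^\times}u(b)\rho_0(a/b)|b|^{-1}\,d^\times b=c'\,|a|^{-1}(u*\rho)(a),$$
with non-zero constants $c$ and $c'$.
\end{proof}

Sums such as $\rho_0$ are the ones that Connes \cite{Connes} uses for his spectral interpretation of the zeros. A first consequence is that no finiteness or growth condition is needed in the definition of $\cV_F$.

\begin{corollary}\label{finite}
Every smooth function on $[G]$ with $f_T=0$ for all separable $E$ is an automorphic form.
\end{corollary}

\begin{proof}
It suffices to show that such functions of level $K(D)$ form a finite dimensional space. The group ring of $C_D$ is a finite product of rings $\C[z,z^{-1}]$, and $\rho$ is non-zero in each factor by Proposition \ref{constant}(a). So the solutions of $u*\rho=0$ form a finite dimensional space. Applying part (b) to the translates of $f$ by $K/K(D)$, we find that $f_N$ lies in a finite dimensional space. The $f$ with $f_N=0$ are cusp forms.
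\end{proof}

\section{Eisenstein series}

In this section we fix $\chi$ with $\re\chi\geq1/2$. We begin with the non-vanishing result that was missing in characteristic two.

\begin{proposition}\label{twist}
If $\re\chi<1$, then $L(\chi\chi_E)\neq0$ for some separable quadratic extension $E$.
\end{proposition}

\begin{proof}
Let $n$ be the minimum of $\ord_{s=0}L_E(\chi_s\circ\Nm)=m(\chi)+m(\chi\chi_E)$ over all separable $E$. We must show that $n\leq m(\chi)$. Choose $D$ and $x$ as in Proposition \ref{constant}, such that $\chi$ factors through $C_D$. Let $\varphi\in I(\chi)$ be the $K(D)$-invariant vector supported on $B_\A K(D)$ with $\varphi(1)=1$. By Proposition \ref{Hecke}, $\Eis_k(\varphi)$ is toroidal for $k<n$. The constant term of $\Eis(\varphi,s)$ at $\diag(a,1)$ is $L(\chi_s^2)\chi_s(a)+c(s)\chi_s^*(a)$, with $c$ meromorphic. Proposition \ref{constant} gives
$$L(\chi_s^2)M(\chi_s)\chi_s(a)+c(s)M(\chi_s^*)\chi_s^*(a)=O(s^n)$$
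for every $a$. Subtracting $\chi_s^*(a)$ times the same relation for $a=1$, we get
$$L(\chi_s^2)\,\big(\chi_s(a)-\chi_s^*(a)\big)\,M(\chi_s)=O(s^n).$$
Choose $a$ with $|a|=q$. Such ideles generate $\A^\times$, so if $\chi\neq\chi^*$ we can arrange that $\chi(a)\neq\chi^*(a)$. The first two factors are then finite and non-zero at $s=0$. If $\chi=\chi^*$, the first has a simple pole and the second a simple zero. In both cases $M(\chi_s)=O(s^n)$. Since $\re\chi$ and $\re\chi^*$ are positive, $M(\chi_s)$ has order $m(\chi^*)=m(\chi)$.
\end{proof}

We now turn to the local factors in Hecke's formula. Call $v$ \emph{degenerate for $E$} if $\chi_v=\omega_v|\cdot|_v$ with $\omega_v$ trivial on the norms from $E_v^\times$. This forces $\omega_v^2=1$. For a non-zero pure tensor $\varphi=\otimes\varphi_v\in I(\chi)$, let $S(\varphi)$ be the finite set of places where $I(\chi_v)$ is reducible and $\varphi_v\in\Sp_v$. Put
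$$n_E(\varphi)=\ord_{s=0}L_E(\chi_s\circ\Nm)+\#\{v\in S(\varphi)\mid v\mbox{ is degenerate for }E\}.$$

\begin{proposition}\label{eis}
Let $\fE$ be a non-empty set of quadratic extensions of $F$. Then $\cA_\chi\cap\bigcap_{E\in\fE}\cV_F(E)$ is spanned by the $\Eis_k(\varphi)$, where $\varphi\in I(\chi)$ is a pure tensor and $k<\min_{E\in\fE}n_E(\varphi)$. Its $K$-invariant part is spanned by those with $\varphi=\varphi^0$.
\end{proposition}

For the proof, let $R$ be the ring of germs of holomorphic functions at $s=0$. Through $\varphi\mapsto\varphi_s$, we view $I_v=I(\chi_v)\otimes_\C R$ as the module of holomorphic families of vectors in $I(\chi_{v,s})$. The group $G_v$ acts on it $R$-linearly by right translation. Given $E$, we define a $G_v$-stable free $R$-module
$$\Lambda_v=\begin{cases}s^{-1}\{\phi\in I_v\mid\phi|_{s=0}\in\Sp_v\}&\mbox{if $v$ is degenerate for }E,\\ I_v&\mbox{otherwise.}\end{cases}$$

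\begin{lemma}\label{lattice}
We have $\ell_v(\Lambda_v)\subset R$. The kernel of the induced functional $\bar\ell_v$ on $\Lambda_v/s\Lambda_v$ contains no non-zero subrepresentation.
\end{lemma}

\begin{proof}
Suppose that $v$ is not degenerate. If $I(\chi_v)$ is irreducible, we only need that $\bar\ell_v\neq0$. If it is reducible and $\bar\ell_v$ vanished on $\Sp_v$, then $\bar\ell_v$ would be a non-zero $T_v$-invariant functional on $\omega_v\circ\det$. This would make $v$ degenerate.

Now let $v$ be degenerate. Twisting by $\omega_v\circ\det$, which is trivial on $T_v$, we may assume that $\omega_v=1$. As in Example \ref{ex}, $\ell_v$ vanishes on $\Sp_v$ at $s=0$, so $\ell_v(\Lambda_v)\subset R$. In $\Lambda_v/s\Lambda_v$, the family $\phi^0=\varphi^0_{v,s}$ spans the trivial subrepresentation $I_v/s\Lambda_v$. The quotient is the irreducible representation $\Sp_v$, and $\bar\ell_v(\phi^0)\neq0$. A non-zero subrepresentation in the kernel would therefore be a complement to $\C\phi^0$, and $\bar\ell_v$ would be $G_v$-invariant. Then
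$$g\longmapsto\bar\ell_v\big(s^{-1}(g\phi^0-\phi^0)\big)$$
would be a homomorphism $G_v/Z_v\to\C$. It must be zero, as the abelianization of $G_v/Z_v$ has exponent two. Summing over the $q_v+1$ cosets that define $\Phi_v$, and using $\lambda_v(0)=q_v+1$, we get $\lambda_v'(0)\bar\ell_v(\phi^0)=0$. But $\lambda_v'(0)=(q_v-1)\log q_v\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eis}]
Put $I=I(\chi)\otimes_\C R=\bigotimes'_RI_v$, and extend $\Eis$ linearly to $I[1/s]$. Then $\cA_\chi$ consists of the forms $f=\Res_{s=0}\Eis(\phi,s)$ with $\phi\in I[1/s]$. Call $\phi$ \emph{$E$-regular} if $\Eis(\phi,s)_T(g)$ is holomorphic at $0$ for all $g$. If so, $f$ is $E$-toroidal.

We claim, conversely, that $\phi$ can be chosen $E$-regular for all $E\in\fE$ if $f$ is $E$-toroidal for all $E\in\fE$. Let $p(s)=\Eis(\phi,s)_T(g)$, and let $v$ be a place where $\phi$ is $K_v$-invariant. Since $\cV_F(E)$ is stable under $\Phi_v$, we have
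$$\Res_{s=0}\,(\lambda_v(s)-\lambda_v(0))^j\,p(s)=0\quad\mbox{for all }j\geq0.$$
If $\chi\neq\chi^*$, we can pick $v$ with $\chi(\varpi_v)\neq\chi^*(\varpi_v)$. Then $\lambda_v'(0)\neq0$, so $p$ is holomorphic. If $\chi=\chi^*$, then by (E2) the odd part of $s\mapsto\Eis(\phi,s)$ is again the Eisenstein series of an element of $I[1/s]$. It has the same residue, so we may assume that $\Eis(\phi,s)$, and with it every $p$, is odd. Now $\lambda_v(s)-\lambda_v(0)$ has a zero of order exactly two, and $p$ is again holomorphic. This proves the claim.

Choose a basis of each $I(\chi_v)$ that contains $\varphi_v^0$ if $\chi_v$ is unramified, and contains a basis of $\Sp_v$ if $I(\chi_v)$ is reducible. The tensor products $b$ of these vectors form a basis of $I(\chi)$ that does not depend on $E$. Fix $E$, let $\phi=\sum r_b(s)\,b\neq0$, and put
$$j=\min_b\,\big(\ord r_b+n_E(b)\big).$$
Then $s^{-j}L_E(\chi_s\circ\Nm)\phi$ lies in $\Lambda=\bigotimes'\Lambda_v$, but not in $s\Lambda$. By Proposition \ref{Hecke} and Lemma \ref{lattice}, all periods $\Eis(\phi,s)_T(g)$ have order at least $j$. The lemma also says that $w\mapsto(g\mapsto\bar\ell_v(gw))$ embeds $\Lambda_v/s\Lambda_v$ into the functions on $G_v$. The tensor product of these embeddings over a large finite set of places is injective, so some period has order exactly $j$.

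Thus $\phi$ is $E$-regular for all $E\in\fE$ if and only if $\ord r_b\geq-\min_{E\in\fE}n_E(b)$ for all $b$. The residues of the corresponding series are the combinations of the $\Eis_k(b)$ with $k<\min n_E(b)$. Any pure tensor $\varphi$ is a combination of vectors $b$ with $S(b)\supset S(\varphi)$, so the first assertion follows. For the second, average over $K$. This sends $\varphi$ to a multiple of $\varphi^0$, and to zero if $\chi$ is ramified or $S(\varphi)\neq\emptyset$.
\end{proof}

\section{An arbitrary function field}

Let $\omega$ be a unitary character and $\varphi\in I(\omega|\cdot|)$ a non-zero pure tensor. Let $S_1(\varphi)=\{v\in S(\varphi)\mid\omega_v=1\}$ be the set of places where $\varphi$ is Steinberg, and put
$$n(\varphi)=\begin{cases}\#S_1(\varphi)-1&\mbox{if }\omega^2=1\mbox{ and }S(\varphi)=S_1(\varphi),\\ \#S_1(\varphi)&\mbox{otherwise.}\end{cases}$$

\begin{theorem}\label{main}
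Let $F$ be any global function field. The space of smooth functions on $[G]$ whose periods along all non-split tori vanish is
$$\cV_F=\cE\oplus\cS\oplus\cC,$$
where
\begin{itemize}
\item $\cE$ is spanned by the $\Eis_k(\varphi)$ with $\varphi\in I(\chi)$, $1/2\leq\re\chi<1$ and $0\leq k<\ord_{s=0}L(\chi_s)$;
\item $\cS$ is spanned by the $\Eis_k(\varphi)$ with $\varphi\in I(\omega|\cdot|)$ a pure tensor, $\omega$ unitary and $0\leq k<n(\varphi)$;
\item $\cC$ is the sum of the cuspidal representations $\pi$ with $L(1/2,\pi)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary \ref{finite}, the space in question is $\cV_F$. By Lemma \ref{split}, we may examine each $\cA_\chi$ and each $\pi$ by itself. We use Proposition \ref{eis} for the set of all separable quadratic extensions. If $\re\chi>1$, then $n_E(\varphi)=0$ and $\Eis(\varphi,s)$ is holomorphic at $0$, so there is no contribution.

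$\cE$: Let $1/2\leq\re\chi<1$. Then $S(\varphi)$ is empty, so $n_E(\varphi)=m(\chi)+m(\chi\chi_E)$. By Proposition \ref{twist}, the minimum over $E$ is $m(\chi)$.

$\cS$: Let $\chi=\omega|\cdot|$ with $\omega$ unitary. If $\omega\notin\{1,\chi_E\}$, then $L_E(\chi_s\circ\Nm)$ has order zero, so $n_E(\varphi)\geq\#S_1(\varphi)$. Equality holds when $E$ splits at all places of $S(\varphi)$, and by weak approximation infinitely many $E$ do so. If $\omega\in\{1,\chi_E\}$, then $L_E(\chi_s\circ\Nm)$ has a simple pole and all places are degenerate, so $n_E(\varphi)=\#S(\varphi)-1$. This second case occurs for no $E$ if $\omega^2\neq1$, for one $E$ if $\omega$ has order two, and for all $E$ if $\omega=1$. Hence $\min_En_E(\varphi)=n(\varphi)$. By (E3), a non-zero $\Eis_k(\varphi)$ with $k<0$ has $k=-1$, $\omega^2=1$ and $S(\varphi)=\emptyset$. Then $n(\varphi)=-1$, so negative $k$ contribute nothing.

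$\cC$: A toroidal $\pi$ has $L(1/2,\pi)=0$ by Corollary \ref{cusp}. For the converse we use Waldspurger's formula, proved in every characteristic by Qiu (\cite{Qiu}, \S1.2). It expresses $|f_T(1)|^2$, for $f\in\pi$ and separable $E$, as a finite multiple of $L(1/2,\pi)L(1/2,\pi\otimes\chi_E)$.
\end{proof}

\begin{remark}
For $\omega^2\neq1$, the number $n(\varphi)$ is the order of vanishing at $\chi^*=\omega^{-1}$ of the $L$-function deprived of its Euler factors at $S(\varphi)$. So $\cS$ comes from the trivial zeros of incomplete $L$-functions. By Example \ref{ex}, $\cS$ always contains a form with $\Phi_v$-eigenvalue $q_v+1$ for almost all $v$. Hence $\cV_F$ has non-tempered irreducible subquotients for every $F$, and the temperedness theorem of \cite{Lor13} has to be restricted to $\cE\oplus\cC$. The example works equally well over a number field, so the list in \cite{CL12} needs a similar supplement.
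\end{remark}

\begin{corollary}\label{dim}
In every characteristic,
$$\dim\cV_F^K=h(g_F-1)+1+\#\{\pi\mbox{ cuspidal and unramified}\mid L(1/2,\pi)=0\}.$$
In particular, $\dim\cV_F^K=g_F$ for all fields of genus $g_F\leq1$. More generally, let $D$ be a sum of $r\geq0$ distinct places, and let $K_0\subset K$ be the group of matrices that are upper triangular modulo $D$. Then
$$\dim\cE^{K_0}=2^r\big(h(g_F-1)+1\big),\qquad\dim\cS^{K_0}=2^{r-1}h\deg D-\sum_\omega(2^{r_\omega}-1).$$
Here $\omega$ runs over the unramified characters with $\omega^2=1$, and $r_\omega$ is the number of places $v$ in $D$ with $\omega_v=1$.
\end{corollary}

\begin{proof}
By averaging, we may restrict to $\varphi\in I(\chi)^{K_0}$. This space is zero for ramified $\chi$ and has dimension $2^r$ otherwise. We evaluate constant terms at $\diag(a,1)\kappa$ with $\kappa\in K$.

Let $\chi\neq\chi^*$ and $k\geq0$. In the constant term of $\Eis_k(\varphi)$, the character $\chi(a)$ is multiplied by a polynomial in $\log|a|$ of degree at most $k$, with top coefficient $L(\chi^2)\varphi(\kappa)/k!$. So the $\Eis_k(b)$ are linearly independent when $b$ runs over a basis and $k\geq 0$. If $\re\chi<1$, the pair $\{\chi,\chi^*\}$ thus contributes $2^rm(\chi)$ to $\dim\cE^{K_0}$.

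Let $\chi=\chi^*$, and let $V_k$ be the span of the $\Eis_j(\varphi)$ with $j\leq k$. The two parts of the constant term now have simple poles with opposite residues. So the constant term of $\Eis_k(\varphi)$ is $\chi(a)$ times a polynomial of degree at most $k+1$, with top coefficient a non-zero multiple of $(1+(-1)^k)\varphi(\kappa)$. Hence $\Eis_k$ induces an isomorphism $I(\chi)^{K_0}\to V_k/V_{k-1}$ for even $k$. By (E2), $\Eis(\varphi,-s)=\Eis(\phi,s)$ for a $K_0$-invariant meromorphic family $\phi$. As $\Eis_0$ is injective, $\phi$ is holomorphic with value $\varphi$ at $0$. Comparing coefficients gives $V_k=V_{k-1}$ for odd $k$. The order $m(\chi)$ is even, since $L(\chi_s)$ is a zeta function, or a quotient of two, at $1/2+s$. So $\chi$ contributes $2^rm(\chi)/2$.

The unramified quasi-characters fall into $h$ families $\{\chi_s\}$. The function $L$ has $2g_F$ zeros on the family of the trivial character, and $2g_F-2$ on each of the others. Half of the total is $h(g_F-1)+1$, which gives $\dim\cE^{K_0}$.

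For $\cS$, take a tensor basis of $I(\omega|\cdot|)^{K_0}$ in which, at each place of $D$ where the representation is reducible, one of the two local vectors is special. The sum of $\#S_1(b)$ over this basis is $2^{r-1}r_\omega$. Exactly $h\deg v$ unramified characters have $\omega_v=1$, so these sums add up to $2^{r-1}h\deg D$. For $\omega^2=1$, we must subtract one for each of the $2^{r_\omega}-1$ vectors with $S(b)=S_1(b)\neq\emptyset$.

The case $r=0$ is the first formula. Finally, for unramified $\pi$, the function $L(s,\pi)$ is a polynomial in $q^{-s}$ of degree $4g_F-4$ with constant term $1$. So $\cC^K=0$ if $g_F\leq1$.
\end{proof}

\section{Few tori}\label{few}

For the three elliptic fields of \cite{CL09}, two tori are enough to cut out $\cV_F^K$. This cannot hold for all $F$. Indeed, if $E/F$ is unramified, then $\chi_E\circ\det$ is $E'$-toroidal for every $E'\neq E$, but not for $E$. So every unramified quadratic extension is needed. On the other hand, an explicit finite list always suffices.

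\begin{theorem}
Let $x$ be a place, and $D$ an effective divisor prime to $x$ with $\deg D>2\deg x$. A form in $\cA^K$ is toroidal as soon as it is $E$-toroidal for all separable $E$ of genus at most $4g_F-2+\deg D$.
\end{theorem}

By Weil's bound there are places of every degree beyond $O(\log(g_F+2))$. So one can take $\deg D=O(\log(g_F+2))$, with an absolute constant.

\begin{proof}
Let $\fE$ be this set of extensions. We apply Lemma \ref{split} and Proposition \ref{eis} to $\bigcap_{E\in\fE}\cV_F(E)$. Since $\fE$ contains all unramified quadratic extensions, there is no $K$-invariant contribution from $\re\chi\geq1$. It remains to check that, for unramified $\pi$ and $\chi$, the proofs of the first claim of Corollary \ref{cusp} and of Proposition \ref{twist} need only extensions in $\fE$.

In both proofs we can take $\Psi^x$ to be the characteristic function of $a^{-1}\prod_{v\neq x}(Y_0+\varpi_v^{d_v}\g(\cO_v))$. Here either $Y_0=\diag(1,0)$ and $a=1$, or $Y_0=e$, $a_x=1$ and $|a|\in\{1,q\}$. Suppose that $Y\in\g_F$ has a conjugate in the support of $W\otimes\Psi^x$. Then $\tr Y-\tr Y_0$ and $\det Y$ are sections of line bundles of degree at most $2\deg x-\deg D<0$, so they vanish. We can thus take $\Psi'=W\otimes\Psi^x$ in (\ref{sum}).

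This function is invariant under translation by $a^{-1}\prod_v\varpi_v^{d_v}\g(\cO_v)$, so its Fourier transform is supported in the dual lattice. For any $\xi$ that occurs in (\ref{sum}), we get $\tr\xi\in H^0(\cL)$ and $\det\xi\in H^0(\cL^2)$, where $\cL$ is a line bundle of degree
$$2g_F-2+\deg D+\log_q|a|\leq2g_F-1+\deg D.$$
Hence $\cO_X\oplus\cL^{-1}\xi$ is a sheaf of orders in $E=F(\xi)$. Comparing its Euler characteristic with that of the maximal order, we see that $E$ is the constant extension or has genus at most $2g_F-1+\deg\cL$. So $E\in\fE$.
\end{proof}

In characteristic two, a single extra extension suffices, provided that we allow it to be inseparable. The corresponding subgroup of $G$ is mentioned in the introduction of \cite{ALP}, but we know of no earlier study of its periods.

\begin{theorem}
If $q$ is even, then
$$\cV_F(F^{1/2})^K=\cV_F^K\oplus\bigoplus_\omega\C\cdot\omega\circ\det,$$
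where $\omega$ runs over the unramified characters of order two. So $\cV_F^K$ is cut out by $F^{1/2}$ together with the unramified quadratic extensions. For odd $h$, it is cut out by the two extensions $F^{1/2}$ and $\F_{q^2}F$.
\end{theorem}

\begin{proof}
For $E=F^{1/2}$ we have $n_E(\varphi^0)=m(\chi)$. By Proposition \ref{eis}, the $\chi$ with $\re\chi<1$ contribute $\cE^K$. For $\re\chi\geq1$ we have $m(\chi)=0$, except that $m(|\cdot|)=-1$. By (E3), these $\chi$ contribute exactly the stated characters. Corollary \ref{cusp} gives $\cC\subset\cV_F(F^{1/2})$. We are left to show that an unramified cuspidal $\pi\subset\cV_F(F^{1/2})$ has $L(1/2,\pi)=0$. Let $f$ be its spherical vector.

We apply Poisson summation to the quotient $\bar\g$ of $\g$ by the scalars. Its dual is the space of matrices of trace zero. As $q$ is even, the trace is well defined on $\bar\g$. If $\tr\xi=1$, then $\det\xi$ is defined up to adding an element $t^2+t$, so $\xi$ determines the separable quadratic algebra with equation $z^2+z=\det\xi$. This algebra is split exactly when $\xi$ is conjugate to the class of $Y_0=\diag(1,0)$.

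Choose a finite set $\Sigma$ that contains an inert place for each unramified quadratic extension of $F$. Let $\Xi$ be the characteristic function of the set of $\xi\in\prod\bar\g(\cO_v)$ whose reduction at each $v\in\Sigma$ has trace $1$ and split algebra. Suppose that $\xi\in\bar\g_F$ and $\Xi(g^{-1}\xi g)\neq0$. Then $\tr\xi$ is a constant, hence equal to $1$. The algebra of $\xi$ is unramified everywhere and split at $\Sigma$, so it is split. Thus $\xi$ is conjugate to $Y_0$.

Let $H$ be the diagonal torus. If $g^{-1}Y_0g+t$ is integral for a scalar $t$, then so is its eigenvalue $t$. By Lemma \ref{local}(b), we get $\Xi(g^{-1}Y_0g)=\one_{H_\A K}(g)$. The stabilizer of $Y_0\in\bar\g_F$ contains $H_F$ with index two. Therefore, for some $c>0$,
$$c\,f_H(1)=\int_{[G]}f(g)\sum_{\xi\in\bar\g_F}\Xi(g^{-1}\xi g)\,dg=\int_{[G]}f(g)\sum_{Y\in\g_F,\ \tr Y=0}\widehat\Xi(g^{-1}Yg)\,dg.$$
Since $f$ has compact support, we may unfold the right hand side one conjugacy class at a time. Scalar matrices contribute zero, because $\int f=0$. For the others, $Y^2=\det Y$. If $\det Y$ is a square, then $Y$ is a scalar plus a nilpotent matrix, its centralizer is conjugate to $ZN$, and the contribution vanishes because $f_N=0$. If not, then $F[Y]\cong F^{1/2}$, and the contribution vanishes by hypothesis. Hence $f_H(1)=0$, that is, $L(1/2,\pi)=0$.

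The last two assertions follow from the observation at the start of this section. For odd $h$, the constant extension is the only unramified quadratic one.
\end{proof}

\begin{remark}
By Weil's theorem, only characters with $\re\chi=1/2$ occur in $\cE$. Theorem \ref{main} describes the toroidal forms in terms of the zeros, but it does not locate them. So we do not obtain, for general curves, an automorphic proof of the Riemann hypothesis like the one given for three curves in \cite{CL09}. The space $\cS$ shows that such a proof cannot proceed by showing that all of $\cV_F$ is tempered.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALP} R.~Alvarenga, O.~Lorscheid and V.~Pereira J\'unior, \emph{Automorphic forms for $\mathrm{PGL}(3)$ over elliptic function fields. Part 1: Graphs of Hecke operators}, arXiv:2107.08375.

\bibitem{CW} C.-Y.~Chuang and F.-T.~Wei, \emph{Waldspurger formula over function fields}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{371} (2019); arXiv:1611.02601.

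\bibitem{Connes} A.~Connes, \emph{Trace formula in noncommutative geometry and the zeros of the Riemann zeta function}, Selecta Math.\ \textbf{5} (1999), 29--106.

\bibitem{CL09} G.~Cornelissen and O.~Lorscheid, \emph{Toroidal automorphic forms for some function fields}, J.\ Number Theory \textbf{129} (2009); arXiv:0710.2994.

\bibitem{CL12} G.~Cornelissen and O.~Lorscheid, \emph{Toroidal automorphic forms, Waldspurger periods and double Dirichlet series}, Progr.\ Math.\ \textbf{300}, Birkh\"auser, 2012; arXiv:0906.5284.

\bibitem{Dri} V.~G.~Drinfeld, \emph{Proof of the Petersson conjecture for $\GL(2)$ over a global field of characteristic $p$}, Funct.\ Anal.\ Appl.\ \textbf{22} (1988), 28--43.

\bibitem{Harder} G.~Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann.\ of Math.\ \textbf{100} (1974), 249--306.

\bibitem{JL} H.~Jacquet and R.~P.~Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math.\ \textbf{114}, Springer, 1970.

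\bibitem{JS} H.~Jacquet and J.~A.~Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer.\ J.\ Math.\ \textbf{103} (1981), 777--815.

\bibitem{Lor12} O.~Lorscheid, \emph{Automorphic forms for elliptic function fields}, Math.\ Z.\ \textbf{272} (2012); arXiv:1012.4825.

\bibitem{Lor13} O.~Lorscheid, \emph{Toroidal automorphic forms for function fields}, Israel J.\ Math.\ \textbf{194} (2013); arXiv:1012.3223.

\bibitem{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ.\ Press, 1995.

\bibitem{Qiu} C.~Qiu, \emph{The Gross--Zagier--Zhang formula over function fields}, Math.\ Ann.\ \textbf{384} (2022); arXiv:1903.02092.

\bibitem{SW} M.~Suzuki and S.~Wakatsuki, \emph{Zeta functions and nonvanishing theorems for toric periods on $\GL_2$}, arXiv:2005.02017.

\bibitem{Wal85} J.-L.~Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math.\ \textbf{54} (1985), 173--242.

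\bibitem{Wal97} J.-L.~Waldspurger, \emph{Le lemme fondamental implique le transfert}, Compositio Math.\ \textbf{105} (1997), 153--236.

\bibitem{Zagier} D.~Zagier, \emph{Eisenstein series and the Riemann zeta function}, in: Automorphic forms, representation theory and arithmetic (Bombay, 1979), Springer, 1981, 275--301.

\end{thebibliography}

\end{document}
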